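# Free subarrangements of the Weyl arrangements of types B and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the free subarrangements of the Weyl arrangement of type $B_n$, that is, the free signed graphs. They are built from one explicit family by three operations. A signed graph is free if and only if its intersection lattice is an inductive poset, and this holds if and only if every lower interval of the lattice is factorable. In particular, Terao's conjecture holds over every field for all signed-graphic matroids.

## 1. Introduction

By a theorem of Stanley, the free subarrangements of the type $A$ Weyl arrangement correspond to chordal graphs. The corresponding problem for type $B$, which contains types $C$ and $D$, goes back at least to Edelman and Reiner [ER]. It is recorded as open in [STT, TT]. The best previous results are the following.

- Edelman and Reiner [ER] classified the free arrangements between $A_{n-1}$ and $B_n$.
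- Bailey [Ba] treated three further special families.
- Zaslavsky [Za] classified the supersolvable subarrangements.
- Torielli and Tsujie [TT], extending [STT], classified the free subarrangements that contain *all* coordinate hyperplanes. They showed that these are divisionally free.
- Liang, Wang and Zhou [LWZ] proved that subarrangements with a nice partition are inductively factored. This gives Terao's conjecture for their lattices.

Terao's conjecture states that, over a fixed field, freeness depends only on the intersection lattice. Tsujie [Ts2] recently gave a counterexample over $\mathbb F_{121}$.

We solve the classification problem in full. We use the terminology of Pagaria, Pismataro, Tran and Vecchi [PPTV], who treat inductiveness and factorability as properties of a poset, independent of any realization. A poset is *factorable* if all roots of its characteristic polynomial are positive integers. The lattice of a central arrangement is *inductive* exactly when the arrangement is inductively free [PPTV, §3]. They prove that inductive posets are factorable. We prove a local converse for signed graphs.

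### Definitions

Let $\mathbb K$ be a field of characteristic not 2. A *signed graph* $\Sigma$ on a finite set $V$ is a set of linear forms, taken up to sign and called *elements*. Each element is a *loop* $x_v$ or an *edge* $x_u-\sigma x_v$ of sign $\sigma=\pm1$, where $u\neq v$. We identify $\Sigma$ with its arrangement in $\mathbb K^V$. Its intersection lattice $L(\Sigma)$ does not depend on $\mathbb K$.

A pair $uv$ is *single* or *double* if it carries one or two edges, respectively. These pairs form the underlying simple graph $G$. We write $\Sigma[W]$ for the induced signed graph on $W\subseteq V$. *Switching* means changing the signs of some coordinates.

- Let $Y(v)$ be the set of $y\in\{0\}\cup\{\pm x_u:u\ne v\}$ with $x_v-y\in\Sigma$. The vertex $v$ is **simplicial** if $y-y'$ is a multiple of an element of $\Sigma$ for all distinct $y,y'\in Y(v)$.
- An **apex** is a looped vertex that is double to every other vertex.
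- A set $F\subseteq V$, possibly empty, is **full** if all its vertices are looped and all its pairs are double.
- $\Sigma$ **splits** into $\Sigma[V_1]$ and $\Sigma[V_2]$ if $V_1,V_2$ are proper subsets with union $V$, the set $F=V_1\cap V_2$ is full, and no edge joins $V_1\setminus F$ to $V_2\setminus F$.

Next, let $H$ be a chordal graph with distinct nonadjacent vertices $p',p''$. Let $U$ be a possibly empty set of vertices, each adjacent to all other vertices of $H$. Let $T$ be a threshold graph on $U$. Merge $p',p''$ into one vertex $p$. Put $y_{p'}=x_p$, $y_{p''}=-x_p$, and $y_a=x_a$ for all other $a$. Define
$$\Sigma(H,T)=\{y_a-y_b: ab\in E(H)\}\cup\{x_u+x_v:uv\in E(T)\}.$$
A signed graph is **pinched** if it is a switching of some $\Sigma(H,T)$.

The **constructible** signed graphs form the smallest class that contains the graph with no vertices and all pinched graphs, and that contains $\Sigma$ whenever

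- $v$ is simplicial and $\Sigma-v$ is constructible, or
- $z$ is an apex and $\Sigma-z$ is constructible, or
- $\Sigma$ splits into two constructible graphs.

### Main result

**Theorem 1.** For every signed graph $\Sigma$, the following are equivalent.

1. $\Sigma$ is free.
2. Some arrangement with lattice $L(\Sigma)$, over some field, is free.
3. Every lower interval of $L(\Sigma)$ is factorable.
4. $\Sigma$ is constructible.
5. $L(\Sigma)$ is inductive. Equivalently, every arrangement with this lattice, over any field, is inductively free.

Thus free, divisionally free and inductively free are the same property for signed graphs. The equivalence of (2) and (5) proves Terao's conjecture for all realizations of signed-graphic matroids. Lemmas 2 and 3 give the exponents.

## 2. Preliminaries

We use the following standard facts. Exponents are listed with zeros included.

**(A1)** Localizations of a free arrangement are free, and the lattice of a free arrangement is factorable [OT, Theorems 4.37 and 4.137].

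**(A2)** Let $\mathcal A',\mathcal A''$ be the deletion and restriction of $\mathcal A$ at a hyperplane. If both are free and $\exp\mathcal A'=\exp\mathcal A''\cup\{d\}$, then $\mathcal A$ is free with $\exp\mathcal A=\exp\mathcal A''\cup\{d+1\}$. If $\mathcal A$ and $\mathcal A'$ are free, then $\mathcal A''$ is free and these relations hold for some $d$ [OT, Corollary 4.47 and Theorem 4.51].

**(A3)** The arrangement of a chordal graph is free [ER].

For a vertex set $C$, let $N(C)$ be the set of its neighbours outside $C$. A *hole* is an induced cycle of length at least 4.

**(C1)** In a chordal graph, if deleting $S$ leaves two components that both have neighbourhood $S$, then $S$ is a clique [Di].

**(C2)** In a chordal graph, every component left after deleting a clique contains a vertex whose neighbours form a clique [Di].

**(T)** Threshold graphs are built by repeatedly adding an isolated or a dominating vertex. Equivalently, they have no induced $2K_2$, $P_4$ or $C_4$ [Go]. They are chordal, and their complements are threshold.

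The sign of a path or cycle is the product of its edge signs. A double pair counts as a negative cycle of length 2. If there is no negative cycle, all edges can be switched to be positive. We call $\Sigma$ *balanced* if it has no loop and no negative cycle. A connected unbalanced signed graph has rank $|V|$.

The *double cover* $\tilde\Sigma$ is the graph on $\{\pm x_v\}$ in which $y\sim y'$ when $y-y'$ is a nonzero multiple of an element of $\Sigma$. So $x_v\sim-x_v$ exactly when $v$ is looped. We call $y$ and $-y$ *antipodal*. A path from $u$ to $v$ of sign $\sigma$ lifts to a path from $x_u$ to $\sigma x_v$.

An *odd hole* is a set of at least three vertices whose edges form exactly one negative cycle through all of them. Here "odd" refers to the sign. A *seed* is a loopless double pair or a loopless odd hole. Every loopless unbalanced signed graph contains a seed, namely a shortest negative cycle.

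A seed $C$ with $k$ vertices lifts to an induced $2k$-cycle $\tilde C$. For $v\notin C$, let $I_C(v)$ be the set of neighbours of $x_v$ on $\tilde C$. For $I\subseteq\tilde C$, let $e(I)$ be the number of edges inside $I$.

## 3. Constructible graphs are free

Parts (a) and (c) of the next lemma are instances of known modular constructions [Za, Ts1].

**Lemma 2.**

(a) If $v$ is simplicial and $\Sigma-v$ is free, then $\Sigma$ is free with exponents $\exp(\Sigma-v)\cup\{|Y(v)|\}$.

(b) If $z$ is an apex and $\Sigma-z$ is free, then $\Sigma$ is free with exponents $\{1\}\cup(\exp(\Sigma-z)+2)$.

(c) If $\Sigma$ splits along $F$ into free graphs $\Sigma_1,\Sigma_2$, then $\Sigma$ is free. Its exponents are $\exp\Sigma_1\cup\exp\Sigma_2$ with one copy of $\{1,3,\dots,2|F|-1\}$ removed.

*Proof.* Let $\mathcal O=\mathbb K[x_v:v\in V]$, and let $D(\Sigma)$ be the module of logarithmic derivations.

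(a) Add the elements involving $x_v$ one at a time. Every restriction is $\Sigma-v$, so (A2) applies. This is the TM-ideal argument of [PPTV, §4].

(b) $D(\Sigma)$ is the direct sum of the multiples of the Euler derivation and the submodule defined by $\theta(x_z)=0$. In that submodule, the edges at $z$ say that $\theta(x_v)=(x_v^2-x_z^2)f_v$ for polynomials $f_v$. Modulo an edge $x_u-\sigma x_v$ we have $x_u^2\equiv x_v^2$. So the remaining conditions say exactly that $\sum f_v\partial_v\in\mathcal O\otimes D(\Sigma-z)$.

(c) The derivations $\theta_j=\sum_v x_v^{2j-1}\partial_v$, for $1\le j\le|F|$, lie in $D(\Sigma)$. Their $F$-components form the standard basis for the type $B$ arrangement $\Sigma[F]$. Hence
$$D(\Sigma)=\bigoplus_j\mathcal O\theta_j\oplus D^F(\Sigma),$$
where $D^F$ consists of the logarithmic derivations killing $x_f$ for all $f\in F$. The same decomposition holds for $\Sigma_1$ and $\Sigma_2$, so the graded modules $D^F(\Sigma_i)$ are free. Finally,
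$$D^F(\Sigma)=(\mathcal O\otimes D^F(\Sigma_1))\oplus(\mathcal O\otimes D^F(\Sigma_2)).\qquad\blacksquare$$

For a threshold graph $T$ on $U$, let $\Theta(T)$ be the signed graph on $U$ with all loops, all positive edges, and negative edges $E(T)$. An isolated vertex of $T$ is simplicial in $\Theta(T)$, and a dominating vertex is an apex. So Lemma 2 shows that $\Theta(T)$ is free and computes its exponents.

**Lemma 3.** Write the exponents of the graph $H-U$ as $\{0\}\cup\mathcal E$. Then $\Sigma(H,T)$ is free with exponents $\exp\Theta(T)\cup(\mathcal E+|U|)$.

*Proof.* We use induction on the number of edges of $T$.

Suppose $T$ has no edges. The map $x\mapsto(y_a)$ identifies $\mathbb K^V$ with $\mathbb K^{V(H)}/\mathbb K(1,\dots,1)$. So $\Sigma(H,T)$ is the arrangement of $H$ with one zero exponent removed. Its exponents are $\{1,\dots,|U|\}\cup(\mathcal E+|U|)$, as claimed.

Otherwise $T$ has an edge $uv$ whose deletion leaves a threshold graph $T'$. Indeed, take $u$ to be the first vertex added as a dominating vertex to a nonempty graph, and $v$ any earlier vertex. Then $T'$ is built by adding $v$ as an isolated vertex just after $u$.

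Put $T''=T-u-v$. Restricting $\Theta(T)$ to $x_u+x_v=0$ gives $\Theta(T'')$ with an apex added. Its exponents are $\mathcal B=\{1\}\cup(\exp\Theta(T'')+2)$. By (A2), for some $d$,
$$\exp\Theta(T')=\mathcal B\cup\{d\},\qquad \exp\Theta(T)=\mathcal B\cup\{d+1\}.$$
Restricting $\Sigma(H,T)$ to the same hyperplane gives $\Sigma(H-u-v,T'')$ with an apex added. By induction and Lemma 2(b), this is free with exponents $\mathcal B\cup(\mathcal E+|U|)$. Apply the induction hypothesis to the deletion $\Sigma(H,T')$, and then (A2). ∎

This proves (4)⇒(1).

For example, $D_n$ is pinched, with $H-U=\{p',p''\}$ and $T$ complete. As another example, let $H-U$ be a path $p'abp''$ and let $T$ be a single edge. This gives 13 hyperplanes with exponents $(1,3,3,3,3)$, and none of the three reductions applies to it.

## 4. Consequences of local factorability

In Sections 4 and 5 we assume condition (3). It passes to all localizations, in particular to every $\Sigma[W]$.

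Consider a localization with $n\ge1$ elements, rank $r$, and roots $d_1,\dots,d_r$. One root equals 1. Let $X$ run over its rank 2 flats, let $m_X$ be the number of elements of $X$, and put
$$\tau=\sum_X\binom{m_X-1}{2}.$$
We have $\sum d_i=n$, $\sum_{i<j}d_id_j=\sum_X(m_X-1)$ and $\sum_X\binom{m_X}2=\binom n2$. Hence $\tau=\sum\binom{d_i}2$. Since the $d_i$ are integers,
$$\varphi:=\tau-n+r=\sum_i\frac{(d_i-1)(d_i-2)}2\ge0,$$
$$\psi:=\tau-2n+3r=\sum_i\frac{(d_i-2)(d_i-3)}2\ge1.$$

The flats contributing to $\tau$ are the positive triangles and the sets of three or four elements supported on two vertices. The count $\tau$ is also used in [LWZ], where three-vertex cases of Lemmas 6(a) and 9 are proved under the hypothesis of a nice partition.

**Lemma 4.** (a) Every hole of $\tilde\Sigma$ contains an antipodal pair. (b) No odd hole has a looped vertex.

*Proof.* (a) Otherwise, switch so that the hole is $\{x_v:v\in W\}$. The localization of $\Sigma[W]$ at $(1,\dots,1)$ is a cycle with $\tau=0$ and $n=r+1$. So $\varphi=-1$.

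(b) Suppose an odd hole has $k$ vertices and $j\ge1$ loops. Then $\tau$ counts its edges with both ends looped. The inequality $\varphi=\tau-j\ge0$ forces $j=k$, and then $\psi=0$. ∎

**Lemma 5.** Let $W_1,W_2$ be connected sets with $W_1\cap W_2=\{v\}$, where $v$ is unlooped. If no edge joins $W_1-v$ to $W_2-v$, then $\Sigma[W_1]$ or $\Sigma[W_2]$ is balanced.

*Proof.* Suppose not. Shrink each $W_i$ to a minimal connected unbalanced set containing $v$. Then
$$\varphi(W_1\cup W_2)=\varphi(W_1)+\varphi(W_2)-1.$$
So it suffices to show $\varphi(W)\le0$ for such a minimal set $W$.

If $W$ has a loop, then $W$ is a shortest path from $v$ to a looped vertex, and only its last pair can be double. Whether or not that pair is double, $\varphi=0$.

Otherwise $W$ is a seed $C$ together with a shortest path from $v$ to $C$. If $v\in C$, then $\varphi=0$. If not, let $u$ be the last vertex of the path outside $C$, and put $I=I_C(u)$. By minimality, the path from $v$ to $u$ has only single pairs, and $u$ is double to no vertex of $C$. So $I\ne\tilde C$, and $\varphi=e(I)-|I|+1\le0$. ∎

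An *arc* of $\tilde C$ is a nonempty proper subset that forms a path.

**Lemma 6.** Let $C$ be a seed with $k$ vertices, and let $v\notin C$ have a neighbour in $C$. Then $I=I_C(v)$ is an arc or all of $\tilde C$. Moreover:

(a) If $v$ is looped, it is double to every vertex of $C$.

(b) If $v$ is unlooped and double to some vertex of $C$, it is adjacent to all of $C$. If also $k\ge3$, it is double to exactly one vertex of $C$.

*Proof.* If $I$ is neither an arc nor $\tilde C$, it has at least two gaps. A gap is a path of length at least 2 in $\tilde C$ that meets $I$ exactly in its ends. A gap of length less than $k$ forms with $x_v$ a hole without antipodal pairs. So there are exactly two gaps, both of length $k$, and $I=\{\pm x_c\}$ for some $c$. Then $C$ and $\{c,v\}$ contradict Lemma 5.

(a) Suppose $I$ is an arc. For $\Sigma[C\cup v]$ we have $r=k+1$, $n=k+|I|+1$ and
$$\tau=|I|-1+\max(0,|I|-k).$$
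If $|I|\le k$, then $\varphi=-1$. If $|I|>k$, then $\psi=0$. So $I=\tilde C$.

(b) Here $|I|\ge k+1$, which gives the first claim. We have $\psi=e(I)-2|I|+k+3$. This equals $k+2-|I|$ for an arc, and $3-k$ for $\tilde C$. So if $k\ge3$, then $I$ is an arc with exactly $k+1$ vertices. ∎

**Lemma 7.** Let $\Sigma$ be connected and loopless, with disjoint seeds $C,C'$. Then one of them is a double pair, and both its vertices are double to a common vertex of the other seed.

*Proof.* At least two vertices of $C$ have neighbours in $C'$. If none did, Lemma 5 would fail at the first interior vertex of a shortest path from $C$ to $C'$. If exactly one did, it would fail at that vertex.

We claim that every vertex of $C$ has a neighbour in $C'$. Otherwise $C$ contains a path $P$ of length at least 2, with distinct ends, whose ends are its only vertices with neighbours in $C'$. Lift $P$ to a path from $y$ to $y'$. Take a shortest path in $\tilde C'$ from a neighbour of $y$ to a neighbour of $y'$.

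If its length is less than $|C'|$, it closes a hole without antipodal pairs. Otherwise $y$ and $y'$ each have one neighbour on $\tilde C'$, and these are the two lifts of one vertex $c$. Then $P\cup c$ and $C'$ contradict Lemma 5. This proves the claim, and the same holds with $C,C'$ exchanged.

For $v\in C\cup C'$, write $I(v)$ for its neighbour set on the lift of the other seed. In $\Sigma[C\cup C']$ we have $\tau=\sum_v e(I(v))$ and $n=r+\frac12\sum_v|I(v)|$. Hence
$$\psi=\sum_{v}\bigl(e(I(v))-|I(v)|+1\bigr).$$
Arcs contribute 0. So some $I(v)$ is a whole cycle. By Lemma 6(b), the seed below that cycle is a double pair. ∎

**Lemma 8.** If $\Sigma$ is connected and loopless, with at most one double pair, then $\Sigma-p$ is balanced for some vertex $p$.

*Proof.* Any two seeds meet, by Lemma 7. Suppose the claim fails. Take a minimal nonempty $W$ such that no single vertex deletion makes $\Sigma[W]$ balanced. Then $|W|\ge3$.

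Choose $v\in W$ lying in no double pair. By minimality, there is $p\in W-v$ such that $R=W-\{p,v\}$ is balanced. Switch so that all edges in $R$ are positive and $x_p+x_v\notin\Sigma$. Let $\Gamma$ be the subgraph of $\tilde\Sigma$ induced on $\{x_a:a\in R\}\cup\{\pm x_p,\pm x_v\}$. Every edge of $\Sigma[W]$ lifts to $\Gamma$.

Suppose one vertex $\pm x_z$ meets all paths in $\Gamma$ from $\{x_p,x_v\}$ to $\{-x_p,-x_v\}$. Delete it. Give value $1$ to the vertices still reachable from the first set, and $-1$ to the others. This defines a point of $\{\pm1\}^{W-z}$ at which all edges of $\Sigma[W-z]$ vanish. So $\Sigma[W-z]$ is balanced, a contradiction.

By Menger's theorem, two disjoint paths join the two sets. We may take each to be induced. If they join $x_p$ to $-x_p$ and $x_v$ to $-x_v$, they give disjoint negative cycles, hence disjoint seeds.

So they join $x_p$ to $-x_v$ and $x_v$ to $-x_p$. Negate the second path. We obtain two paths between the nonadjacent vertices $x_p$ and $-x_v$. Their interiors are nonadjacent because all edges in $R$ are positive. They form a hole without antipodal pairs, contrary to Lemma 4(a). ∎

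If $C$ is a connected set whose edges have been switched to be positive, define
$$\partial C=\{y\in\{\pm x_s:s\notin C\}: y\sim x_c\text{ for some }c\in C\}.$$

**Lemma 9.** Let $C$ be connected and balanced. Any two distinct members of $\partial C$ lying over looped vertices are adjacent.

*Proof.* This is clear for antipodal pairs. Otherwise switch so that the two members are $x_s,x_t$, and suppose $x_s\not\sim x_t$. Take a shortest path $x_s,x_{b_1},\dots,x_{b_q},x_t$ with all $b_i\in C$, and work in $\Sigma[\{s,t,b_1,\dots,b_q\}]$.

Put $I_1=\{i:x_{b_i}\sim-x_s\}$ and $I_2=\{i:x_{b_i}\sim-x_t\}$. Let $\rho_j$ be the number of maximal runs of consecutive integers in $I_j$. Let $c=1$ if $x_s+x_t\in\Sigma$, and $c=0$ otherwise. Then $r=q+2$ and $n=q+3+c+|I_1|+|I_2|$. With brackets denoting indicators,
$$\tau=\sum_{j=1}^2(|I_j|-\rho_j)+[1\in I_1]+[q\in I_2]+c\bigl(1+[q\in I_1]+[1\in I_2]\bigr).$$
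Thus $\varphi=\delta_1+\delta_2-1$, where
$$\delta_1=[1\in I_1]+c[q\in I_1]-\rho_1,\qquad \delta_2=[q\in I_2]+c[1\in I_2]-\rho_2.$$
Each $\delta_j\le1$, with equality only if $c=1$ and $|I_j|=q$. Let $h$ be the number of equalities. Then $0\le\varphi\le h-1$, so $h\ge1$ and $c=1$. Therefore
$$\psi=\varphi-(|I_1|+|I_2|-q)\le(h-1)(1-q)\le0,$$
a contradiction. ∎

**Lemma 10.** A nonempty connected set $C$ contains a simplicial vertex of $\Sigma$ in each of the following cases.

(a) $C$ has no negative cycle, $\partial C$ is a clique, and either $C$ is loopless or every vertex of $\Sigma$ is looped.

(b) $C$ is loopless and meets no seed, $N(C)$ is a clique, and each looped vertex of $N(C)$ is double to the rest of $N(C)$.

*Proof.* (a) Let $\Gamma$ be the subgraph of $\tilde\Sigma$ induced on $\{x_c:c\in C\}\cup\partial C$. A hole of $\Gamma$ has at most two vertices in the clique $\partial C$. By Lemma 4(a) it has two, and they are $\pm x_s$ with $s$ looped. The hole then projects to an odd hole through $s$, contrary to Lemma 4(b).

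So $\Gamma$ is chordal. By (C2), some $x_c$ with $c\in C$ has a clique as its neighbourhood in $\Gamma$. The hypothesis on loops makes $c$ simplicial.

(b) The set $C$ is balanced, and we show that $\partial C$ is a clique. If $\pm x_s\in\partial C$ with $s$ unlooped, a shortest path between them through $\{x_c:c\in C\}$ projects to a seed meeting $C$. So this does not occur.

Any other nonadjacent pair in $\partial C$ lies over a single pair $st$ with both ends unlooped. A shortest path between its members through $\{x_c:c\in C\}$ projects to a path that forms a loopless odd hole with the edge $st$. This is again a seed meeting $C$. Now apply (a). ∎

## 5. The structure theorem

**Proposition 11.** If $V\ne\varnothing$ and (3) holds, then $\Sigma$ has a simplicial vertex, has an apex, splits, or is pinched.

Induction on $|V|$ then gives (3)⇒(4). To prove the proposition, assume that $\Sigma$ has no simplicial vertex, has no apex, and does not split. In particular $G$ is connected. We show that $\Sigma$ is loopless and pinched.

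### Case 1: some but not all vertices are looped

Let $M$ be a component of the graph induced on the unlooped vertices. Then $Z=N(M)$ is nonempty and consists of looped vertices. If $M$ were balanced, Lemmas 9 and 10(a) would give a simplicial vertex. So $M$ contains a seed.

Let $C\subseteq M$ be any seed and let $z\in Z$. A shortest path from $C$ to $z$ in $G[M\cup z]$ has no interior vertex, since Lemma 5 would fail at the first one. By Lemma 6(a), $z$ is double to all of $C$. Lemma 9, applied to one vertex of $C$, now shows that $Z$ is full. Since $\Sigma$ does not split, $V=M\cup Z$.

Let $K$ be the set of vertices of $M$ that are double to all of $Z$. It contains every seed. Since there is no apex, $K\neq M$. Let $B$ be a component of $G[M\setminus K]$, so that $N(B)\subseteq K\cup Z$.

Suppose $s,t\in N(B)\cap K$ are distinct and nonadjacent. Lift an induced path from $s$ to $t$ through $B$. For $z\in Z$, each of $\pm x_z$ is adjacent to both ends of the lift. By Lemma 4(a), each is adjacent to the whole lift. So the interior of the path lies in $K$, a contradiction.

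Hence $N(B)$ is a clique, and Lemma 10(b) gives a simplicial vertex. This case cannot occur.

### Case 2: all vertices are looped

We begin with two facts that also appear in [TT].

First, $G$ is chordal. There are no odd holes, by Lemma 4(b). So the edges along a hole of $G$ could be chosen to form a positive cycle, contrary to Lemma 4(a).

Second, the single pairs in any clique form a threshold graph. Suppose they induce $2K_2$ with edges $12,34$, or $P_4$ with edges $12,23,34$. Switch so that $12$ and $34$ are negative and $23$ has a positive edge. Then $x_1,x_3,x_2,x_4$ is a hole, contrary to Lemma 4(a). If they induce $C_4$, those four vertices have $n=12$ and $\tau=14$. After removing one root 1, the other three roots have sum 11 and sum of squares $39<11^2/3$. This is impossible.

Suppose $G$ is complete. The graph of single pairs has an isolated vertex or a dominating vertex. The first is an apex. The second is simplicial, because there are no odd holes. So $G$ is not complete.

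Call a connected set $C$ a *side* if $G-N(C)$ has another component $C^*$ with $N(C^*)=N(C)$. Sides exist, since $G$ has a minimal separator. By (C1), $S=N(C)$ is a clique. It is not full, so it contains a single pair.

A path *through* $C$ will mean a path with nonempty interior contained in $C$. Call $C$ *flawed* if the ends of some single pair of $S$ are joined through $C$ by a path whose sign differs from that of their edge.

Let $J$ be the set of ends of single pairs of $S$. By (T), some $i\in J$ is single to every other vertex of $J$. Switch these edges to be positive. Then all single pairs in $S$ are positive, as there are no odd holes.

**Step 1.** *If a negative path through $C$ joins two vertices of $J$, then a negative path through $C$ joins $i$ to another vertex of $J$. In particular, $C$ is flawed.*

If $i$ is not an end of the path, connect $i$ through $C$ to its interior. This gives paths from $i$ to the two ends, and the product of their signs is negative.

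**Step 2.** *$C$ and $C^*$ are not both flawed.*

Otherwise Step 1 gives induced lifted paths from $x_i$ to $-x_s$ through $C$, and from $x_i$ to $-x_{s^*}$ through $C^*$, with $s,s^*\in J-i$. The ends $-x_s$ and $-x_{s^*}$ are equal or adjacent. Neither is adjacent to $x_i$.

The union of the paths has no antipodal pair. In it, $x_i$ has exactly two neighbours. They are nonadjacent and are joined by a path avoiding $x_i$. This yields a hole, contrary to Lemma 4(a).

We may therefore choose an unflawed side $C$ that is minimal under inclusion. We keep the notation $S,J,i$ for this side.

**Step 3.** *$C$ contains no double pair.*

Suppose $uv$ is a double pair in $C$. Two disjoint paths from $J$ to $\{u,v\}$ in $G[C\cup J]$ would give paths of both signs through $C$ between two vertices of $J$. Step 1 excludes this. By Menger's theorem, one vertex $c$ separates $J$ from $\{u,v\}$ in $G[C\cup J]$. We have $c\in C$, because $|J|\ge2$ and every vertex of $J$ has a neighbour in the connected set $C$.

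Say $u\ne c$, and let $C'$ be the component of $G[C]-c$ containing $u$. Then $N(C')=\{c\}\cup S'$ with $S'\subseteq S\setminus J$.

Let $C''$ be the component of $G-N(C')$ containing $i$. The vertex $i$ is adjacent to all of $S'$. It also reaches $c$ by a path in $G[C\cup i]$ avoiding $C'$. So $N(C'')=N(C')$, and $C',C''$ are sides.

The set $N(C')$ contains a single pair, which must be $ct$ with $t\in S'$. Since $it$ is double, there are paths of both signs from $c$ to $t$ through $C''$. Thus $C''$ is flawed. By Step 2, $C'$ is unflawed, contradicting the minimality of $C$.

So $C$ has no double pair and no odd hole, hence no negative cycle. All vertices are looped and $C$ is unflawed, so $\partial C$ is a clique. Lemma 10(a) gives a simplicial vertex. This case cannot occur either.

### Case 3: there are no loops

We first find a vertex $p$ and a set $U\subseteq V-p$ such that, after switching:

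**(∗)** Every adjacent pair in $V-p$ has a positive edge. The negative edges of $\Sigma-p$ lie in $U$ and form a threshold graph $T$ on $U$. The set $U$ is a clique, and $p$ is double to all of $U$.

Let $Q$ be the union of the double pairs. If $Q=\varnothing$, Lemma 8 gives (∗) with $U=\varnothing$. Assume $Q\ne\varnothing$.

By Lemma 7, the four vertices of any two disjoint double pairs contain a triangle of double pairs. By (T), the double pairs therefore form a threshold graph on $Q$. Lemma 6(b) shows that the union of any two double pairs, disjoint or not, is a clique. So $Q$ is a clique. By Lemma 10(b), every component of $G-Q$ meets a seed, hence meets an odd hole.

*Suppose there is no odd hole.* Then $V=Q$. The graph of double pairs has no isolated vertex, so it has a dominating vertex $p$. The single pairs form a chordal graph whose triangles are positive. They can therefore be switched to be positive. This gives (∗) with $U=Q-p$.

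*Suppose there is an odd hole $C$.* The set $Q\setminus C$ is nonempty. Each $u\in Q\setminus C$ is double to a vertex of $C$: either its partner in a double pair lies in $C$, or Lemma 7 applies. By Lemma 6(b), this vertex $p(u)$ is unique, and $u$ is adjacent to all of $C$.

If $p(u)\ne p(u')$, the disjoint double pairs $\{u,p(u)\}$ and $\{u',p(u')\}$ would span no triangle of double pairs. So $C\cap Q$ is a single vertex $p$, and $p$ is double to all of $U=Q-p$.

Let $C'$ be another odd hole. By the same argument, it meets $Q$ in one vertex $u$. Suppose $u\ne p$. Then $\Sigma[C\cup C']$ is connected, and $\{p,u\}$ is its only double pair. No vertex lies in all three seeds $C$, $C'$ and $\{p,u\}$, which contradicts Lemma 8. So $C'\cap Q=\{p\}$.

By Lemma 5, $C-p$ and $C'-p$ lie in the same component of $G-Q$. Hence $R=V\setminus Q$ is connected.

For $u\in U$, the set $R\cup u$ contains no seed, so it is balanced. Switch the edges in $R$ to be positive. Then switch each $u\in U$ so that its edges to $R$ are positive. Every pair $u,v\in U$ now has a positive edge. Otherwise $u$, $v$ and a vertex of $C-p$ would form an odd hole avoiding $p$. This proves (∗).

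Finally, let $H$ be the subgraph of $\tilde\Sigma$ induced on $\{x_v:v\in V\}\cup\{-x_p\}$. Put $p'=x_p$ and $p''=-x_p$, which are nonadjacent.

By Lemma 4(a), a hole of $H$ consists of two paths from $p'$ to $p''$. Their interiors are nonadjacent in $H$, and hence in $G$ by (∗). They project to negative cycles that contradict Lemma 5 at $p$. So $H$ is chordal.

Suppose $x_u$, with $u\in U$, is not adjacent to all other vertices of $H$. Delete $x_u$ and its neighbours, and take a remaining component. Its neighbourhood is a clique by (C1). By (C2), it contains a vertex $x_a$ whose neighbours in $H$ form a clique. Here $a\notin U\cup p$, so these neighbours are exactly $Y(a)$. Thus $a$ is simplicial, a contradiction.

Therefore $\Sigma=\Sigma(H,T)$ is pinched. This proves Proposition 11. ∎

## 6. Free signed graphs are inductive

The implication (1)⇒(2) is trivial, and (2)⇒(3) is (A1). So (1)–(4) are equivalent. Since (5)⇒(1) follows from (A2), it remains to prove (1)⇒(5).

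**Lemma 12.** Let $\Sigma$ be free and let $F$ be full. If $\Sigma$ has an element outside $\Sigma[F]$, then it has such an element $\alpha$ for which $\Sigma\setminus\alpha$ is free.

*Proof.* We use induction on $|V|$ and Proposition 11. Induced subgraphs are free by (A1). In the first three cases below, Lemma 2 shows that the chosen deletion is free.

*There is a simplicial vertex $v$.* If an element involving $x_v$ lies outside $\Sigma[F]$, delete it. The vertex $v$ stays simplicial. Otherwise apply induction to $\Sigma-v$ and $F-v$. The vertex $v$ again stays simplicial, since the elements it requires lie in $\Sigma[F-v]$.

Assume from now on that there is no simplicial vertex.

*There is an apex $z$.* Then $\Sigma-z$ has an element outside $\Sigma[F-z]$. Otherwise any vertex outside $F\cup z$ would be simplicial, and if there were none, $V$ would be full and every vertex simplicial. Apply induction to $\Sigma-z$ and $F-z$.

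*$\Sigma$ splits along $F'=V_1\cap V_2$.* Since $F$ is a clique, we may assume $F\subseteq V_2$. The graph $\Sigma[V_1]$ has an element outside $\Sigma[F']$, because isolated vertices are simplicial. Apply induction to $\Sigma[V_1]$ and $F'$. The resulting element lies outside $\Sigma[V_2]$, hence outside $\Sigma[F]$.

*$\Sigma=\Sigma(H,T)$ is pinched.* Then $F=\varnothing$. If $T$ has an edge, delete the one chosen in the proof of Lemma 3. Otherwise take $U=\varnothing$, and delete an edge of $H$ at a nonisolated vertex whose neighbours form a clique. In both cases the result is pinched, hence free. ∎

Now let $\Sigma$ be free with at least one element. Lemma 12 with $F=\varnothing$ gives $\alpha$ such that $\Sigma\setminus\alpha$ is free. By (A2), the restriction to $\alpha=0$ is free, and its exponents are contained in those of $\Sigma\setminus\alpha$.

The restriction is again a signed graph, obtained by substituting $x_u=\sigma x_v$ or $x_u=0$. Both the deletion and the restriction have fewer elements than $\Sigma$, so they are inductively free by induction. Hence $\Sigma$ is inductively free, and $L(\Sigma)$ is inductive. This completes the proof of Theorem 1. ∎
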